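\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\def\d{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Wr}{\mathrm{Wr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Systems with a prescribed number of higher symmetries]{Evolutionary systems with a prescribed number of higher symmetries}
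\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fokas conjectured that a system of $N$ evolutionary PDEs with $N$ higher symmetries has infinitely many of them. A counterexample with $N=2$ is known, but it leaves open whether some larger number of symmetries is always enough. We prove that no number is enough, even if the number of components and the order are fixed. With a square-zero triangular twist resembling the one by which Buryak and Gubarevich obtained integrable systems of finite type, we construct a one-parameter family of quadratic systems of order at most six, with pairwise distinct dispersion laws and commutative symmetry algebras, in which the number of higher symmetries takes all the values $0,1,2,\ldots,\infty$. No algorithm decides for which integer values of the parameter the system is integrable, and the same holds for a family of Hamiltonian systems. For $N=2$ and every $k\ge 3$, we exhibit a homogeneous system with exactly $k$ higher symmetries.
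\end{abstract}

\maketitle

\section{Introduction}

For more than forty years, integrable evolutionary PDEs have been detected and classified by means of their higher symmetries (see the surveys~\cite{MSS91,MNW09}). Integrability requires infinitely many symmetries, whereas a computation, by hand or by machine~\cite{GH98}, finds only those of a bounded order. The gap is usually bridged by an observation going back to Fokas~\cite{Fok80}: in the classical examples, one higher symmetry is always followed by an infinite hierarchy. In~\cite{Fok87} he conjectured that this is true for every scalar equation, and that for a system with $N$ components $N$ symmetries are sufficient. For scalar polynomial equations that are homogeneous with a positive weight, the conjecture was proved by Sanders and Wang~\cite{SW98}.

\medskip

\begin{remark}
Our symmetries are local and do not depend explicitly on $x$ and $t$. A system is called integrable if it has infinitely many linearly independent symmetries that commute with each other. Higher symmetries are counted modulo the system itself and the symmetries of order at most one.
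\end{remark}

\medskip

For systems the situation is different. Bakirov~\cite{Bak91} found a two-component system that appeared to have just one higher symmetry, and this was confirmed by Beukers, Sanders, and Wang~\cite{BSW98} with $p$-adic methods. Van der Kamp and Sanders~\cite{KS01,KS02} then found two-component systems with exactly two higher symmetries, which disproves the second part of the conjecture as stated. Their computations also showed that such systems are rare. Positive results for classes of homogeneous two-component systems can be found in~\cite{Kam09,MNW26}, and a related failure for bosonic lattice models in~\cite{SS26}. As far as we know, the two questions behind the conjecture have remained open. Is there a number, depending on $N$ and perhaps on the order, such that a system with that many higher symmetries is integrable? If not, is there any finite test for integrability?

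\medskip

Our construction resembles one in a paper of Buryak and Gubarevich~\cite{BG23} on double ramification hierarchies. The flows of such a hierarchy are series in a dispersive parameter, and the hierarchy is of \emph{finite type} if all these series terminate. In~\cite{BG23} a theory describing uncoupled KdV hierarchies is twisted by $\Id+R_1z$, where $R_1$ is strictly triangular and $R_1^2=0$. The inverse twist is then $\Id-R_1z$, the resulting sum over trees has a bounded depth, and a degree count gives the finiteness. Our setting does not involve the moduli spaces of curves. We twist uncoupled \emph{linear} hierarchies by a triangular map $\Id+R$ with $R\circ R=0$, and we let $R$ have a rational symbol. Now only some of the flows are of finite type. A degree count shows that they exhaust the symmetries, and the poles of $R$ give us complete control over which flows these are.

\medskip

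In this paper, we answer both questions in the negative. We construct a family of quadratic systems of order at most $6$, with a fixed number of components and one parameter $\lambda$, such that for $\lambda=2\cdot 3^e$ and large $e$ the number of higher symmetries equals the cardinality of the $e$-th recursively enumerable set (Theorem~\ref{theorem:main}). Thus every finite number occurs, and integrability is undecidable, also in the Hamiltonian setting (Corollaries~\ref{corollary:undecidable} and~\ref{corollary:Hamiltonian}). The systems have pairwise distinct dispersion laws and commutative symmetry algebras. The number of components depends on the size of a universal machine, and we do not estimate it. If the dispersion laws are allowed to coincide, then the first question has a negative answer already for two components (Theorem~\ref{theorem:two components}). We do not know whether integrability is decidable for scalar equations, or for systems whose leading matrix is invertible.

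\medskip

Several other ingredients are classical. Triangular quadratic systems and their study by the symbolic calculus of~\cite{GD75} go back to~\cite{Bak91,BSW98}, and functional equations on resonance curves to~\cite{ZS80}. The coding of a machine by multiplications and divisions of one integer is due to Minsky~\cite{Min61} and Conway~\cite{Con72}. Berg and Meinardus~\cite{BM94} translated the $3n+1$ map into functional equations of the kind that we use. Wronskians were used in~\cite{PB20} to construct equations with prescribed conservation laws.

\medskip

\subsection*{Notation and conventions}

\begin{itemize}
\item Vector spaces are complex, and a dimension is either a nonnegative integer or $\infty$.

\smallskip

\item The \emph{degree} of a differential monomial is the number of its factors. Its \emph{order} is the highest derivative that occurs in it.

\smallskip

\item We fix a standard numbering of Turing machines, and $W_e\subset\mbZ_{\ge 0}$ is the set of inputs on which the $e$-th machine stops.
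\end{itemize}

\medskip

\section{Evolutionary systems and their symmetries}

\subsection{Higher symmetries}

Consider variables $w^a_n$, $1\le a\le N$, $n\ge 0$, where $w^a_n$ stands for the $n$-th $x$-derivative of $w^a=w^a_0$. Let $\cA$ be the ring of formal power series, each depending on finitely many of these variables, with the derivation $\d_x:=\sum w^a_{n+1}\frac{\d}{\d w^a_n}$. An element $F\in\cA^N$ defines a system $\frac{\d w^a}{\d t}=F^a$ and a derivation $D_F:=\sum(\d_x^nF^a)\frac{\d}{\d w^a_n}$. Put
$$
[F,S]:=D_F(S)-D_S(F),\qquad \Sym(F):=\{S\in\cA^N\,|\,[F,S]=0\}.
$$
Let $\Sym_{\le 1}(F)\subset\Sym(F)$ consist of the symmetries of order at most $1$. The \emph{number of higher symmetries} of $F$ is
$$
\nu(F):=\dim\frac{\Sym(F)}{\Sym_{\le 1}(F)+\mbC F}.
$$
All the symmetries of the systems below turn out to be polynomial, so the results are the same if $\cA$ is replaced by the ring of polynomials.

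\medskip

\subsection{Symbols}

For a polynomial $s=\sum s_{n_1\ldots n_d}\xi_1^{n_1}\cdots\xi_d^{n_d}$, denote
$$
s[w^{b_1},\ldots,w^{b_d}]:=\sum s_{n_1\ldots n_d}w^{b_1}_{n_1}\cdots w^{b_d}_{n_d}.
$$
A homogeneous differential polynomial of degree $d$ is a sum of such expressions, one for each multiset $\{b_1,\ldots,b_d\}$. The polynomials $s$ are unique if we require them to be symmetric in the variables attached to equal indices, and they are then called the \emph{symbols}. The operator $\d_x$ multiplies a symbol by $\xi_1+\ldots+\xi_d$.

\medskip

A collection $\Omega=(\Omega_1,\ldots,\Omega_N)$ of polynomials in one variable defines a linear flow $L_\Omega$ by $L_\Omega^a:=\Omega_a(\d_x)w^a$. We call the $\Omega_a$ its \emph{dispersion laws}. The operator $[L_\Omega,\,\cdot\,]$ multiplies the symbol of a term $s[w^{b_1},\ldots,w^{b_d}]$ in the $a$-th component by
\begin{gather}\label{eq:multiplier}
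-\big(\Omega_a(\xi_1+\ldots+\xi_d)-\Omega_{b_1}(\xi_1)-\ldots-\Omega_{b_d}(\xi_d)\big).
\end{gather}
If $d\ge 2$ and $\deg\Omega_a\ge 2$, then this polynomial is nonzero, as one sees by applying $\d_{\xi_1}\d_{\xi_2}$.

\medskip

\begin{lemma}\label{lemma:degree}
Suppose that $F-L_\omega$ contains only terms of degree at least $2$, and that $\deg\omega_a\ge 2$ for all $a$. Then a symmetry of $F$ without terms of degrees $0$ and $1$ is zero.
\end{lemma}
\begin{proof}
The part of the lowest degree of a nonzero symmetry commutes with $L_\omega$. By~\eqref{eq:multiplier}, its degree is less than $2$.
\end{proof}

\medskip

\section{A family of triangular systems and their flows of finite type}

\subsection{Triangular twists}\label{subsection:twists}

Let us split the components $w^a$ into \emph{sources} $v^i$ and \emph{targets} $u^k$. A \emph{link} is a quadruple $\ell=(i,j,k,\Gamma_\ell)$, where $i$ and $j$ label sources, $k$ labels a target, and $\Gamma_\ell(\xi,\eta)$ is a nonzero polynomial, which is symmetric if $i=j$. A \emph{diagram} is a set of links with at most one link for each $k$ and each unordered pair $\{i,j\}$. For a collection $\Omega$ as above, put
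$$
G_\ell(\Omega):=\Omega_k(\xi+\eta)-\Omega_i(\xi)-\Omega_j(\eta).
$$

\medskip

Assume for a moment that $\Gamma_\ell(0,0)\ne 0$ for all links. Define a map $R$ with coefficients in $\cA[[\eps]]$ by
$$
(Rw)^i:=0,\qquad (Rw)^k:=\sum_{\ell}\frac{1}{\Gamma_\ell(\eps\xi,\eps\eta)}[v^i,v^j],
$$
where the sum runs over the links with target $k$. This map depends only on the sources and takes values in the targets. Hence $R\circ R=0$ and $(\Id+R)^{-1}=\Id-R$. Let $\widetilde w:=(\Id+R)w$ evolve by the uncoupled flow $\frac{\d\widetilde w^a}{\d\tau}=\Omega_a(\eps\d_x)\widetilde w^a$. Then $w$ evolves by
\begin{gather}\label{eq:flow}
\frac{\d v^i}{\d\tau}=\Omega_i(\d_x)v^i,\qquad \frac{\d u^k}{\d\tau}=\Omega_k(\d_x)u^k+\sum_{\ell}\frac{G_\ell(\Omega)}{\Gamma_\ell}[v^i,v^j],
\end{gather}
with $\d_x,\xi,\eta$ multiplied by $\eps$. Only trees with two levels contribute here, a target at the root and two sources above it. The flow is of finite type precisely when
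\begin{gather}\label{eq:admissible}
\Gamma_\ell\ \text{ divides }\ G_\ell(\Omega)\ \text{ for every link $\ell$}.
\end{gather}

\medskip

From now on we set $\eps=1$ and drop the assumption $\Gamma_\ell(0,0)\ne 0$. We call $\Omega$ \emph{admissible} if it satisfies~\eqref{eq:admissible}. The admissible collections form a vector space $\Adm$, and for $\Omega\in\Adm$ we denote the polynomial flow~\eqref{eq:flow} by $X_\Omega$.

\medskip

\begin{example}
Take one source, one target, and one link with $\Gamma=5(\xi+\eta)^4-\xi^4-\eta^4$. Since
$$
11(\xi+\eta)^6-\xi^6-\eta^6=\left(\tfrac{5}{2}\xi^2+4\xi\eta+\tfrac{5}{2}\eta^2\right)\Gamma,
$$
the pairs $(z^4,5z^4)$ and $(z^6,11z^6)$ are admissible. The corresponding flows are Bakirov's system $v_t=v_4$, $u_t=5u_4+v^2$ and its symmetry $v_\tau=v_6$, $u_\tau=11u_6+5vv_2+4v_1^2$.
\end{example}

\medskip

We call a collection $\omega$ \emph{nondegenerate} if the polynomials $\omega_a$ are pairwise distinct, have degrees at least $2$, and satisfy $\omega_a(0)\ne 0$.

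\medskip

\begin{theorem}\label{theorem:symmetries}
Let $\omega\in\Adm$ be nondegenerate. Then $\Omega\mapsto X_\Omega$ is an isomorphism $\Adm\to\Sym(X_\omega)$, and the Lie algebra $\Sym(X_\omega)$ is commutative. The flow $X_\Omega$ has order at most $1$ if and only if $\deg\Omega_a\le 1$ for all $a$.
\end{theorem}
\begin{proof}
Write $X_\Omega=L_\Omega+Q_\Omega$, and let $\Omega,\Omega'\in\Adm$. The quadratic parts depend only on the sources and have zero source components, so $[Q_\Omega,Q_{\Omega'}]=0$. By~\eqref{eq:multiplier}, both $[L_\Omega,Q_{\Omega'}]$ and $[L_{\Omega'},Q_\Omega]$ have the symbols $-G_\ell(\Omega)G_\ell(\Omega')/\Gamma_\ell$. Therefore $[X_\Omega,X_{\Omega'}]=0$.

\medskip

Conversely, let $S=S_0+S_1+\ldots$ be a symmetry of $X_\omega$, decomposed by degree. In degree $0$ the equation $[X_\omega,S]=0$ reads $\omega_a(0)S_0^a=0$, so $S_0=0$. In degree $1$ it reads $[L_\omega,S_1]=0$. Since the $\omega_a$ are distinct, \eqref{eq:multiplier} gives $S_1=L_\Omega$ for some $\Omega$. In degree $2$ we get $[L_\omega,S_2]=[L_\Omega,Q_\omega]$. For a link $\ell$, let $s$ be the symbol of the part of $S_2^k$ involving $v^i$ and $v^j$. Then
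$$
G_\ell(\omega)\,s=G_\ell(\Omega)\,G_\ell(\omega)/\Gamma_\ell.
$$
As $G_\ell(\omega)\ne 0$, we obtain $G_\ell(\Omega)=\Gamma_\ell s$, so $\Omega$ is admissible. Lemma~\ref{lemma:degree}, applied to $S-X_\Omega$, gives $S=X_\Omega$. The last statement is immediate from~\eqref{eq:flow}.
\end{proof}

\medskip

\subsection{Mahler systems}

Let $\cP:=z\mbC[z]$. For $c\ne 0$ and $m\in\{2,3\}$, define operators on $\cP$ by
$$
(U_cf)(z):=f(cz),\qquad (M_mf)(z):=f(z^m),\qquad E_mz^n:=\begin{cases}z^n,&\text{if $m\mid n$},\\0,&\text{otherwise}.\end{cases}
$$
By a \emph{Mahler system} we mean a finite system of homogeneous linear equations for unknowns $f_1,\ldots,f_r\in\cP$, whose coefficients are noncommutative polynomials over $\mbQ$ in $M_2,M_3,E_2,E_3$, and $U_\lambda$. Here $\lambda$ is a parameter. We denote the space of solutions by $\Sol_\lambda$.

\medskip

\begin{proposition}\label{proposition:realization}
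For any Mahler system, there exist $N$ and a family $F_\lambda$ of $N$-component polynomial systems of degree $2$ and order at most $6$, with coefficients in $\mbQ[\lambda,(2\lambda-1)^{-1}]$, such that the following holds for all but finitely many integers $\lambda$.
\begin{enumerate}
\item[1.] We have $F_\lambda=X_\omega$ for some diagram and some nondegenerate $\omega$ with $\omega_a(0)\in\{1,2\}$.

\smallskip

\item[2.] If every nonzero element of $\Sol_\lambda$ has a component of degree at least $2$, then $\nu(F_\lambda)=\dim\Sol_\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
\noindent\underline{\it Reduction to elementary equations}. We may assume that every equation has one of the forms
\begin{align*}
&\text{(a)}\ \ f_l=f_i+U_{-1/2}f_j, &&\text{(b)}\ \ f_l=U_cf_i,\quad c\in\{1,-1,-2,\lambda\},\\
&\text{(c)}\ \ f_l=M_mf_i, &&\text{(d)}\ \ f_l=(3E_3-1)f_i.
\end{align*}
Indeed, express $E_2$ through $U_{-1}=2E_2-1$ and $E_3$ through $3E_3-1$, clear the denominators, move the negative terms to the other side, and add $f_1$ to both sides. Each side is now a nonempty sum of words in $U_{-1},U_\lambda,M_2,M_3,3E_3-1$ applied to unknowns. Introduce a new unknown for each partial word and each partial sum. An ordinary sum is obtained from (a) and (b) with $c=-2$, and an equality is (b) with $c=1$.

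\medskip

By introducing copies of the unknowns, we may also assume that the unknowns in each equation are distinct, and that \emph{each unknown occurs in at most one equation of the types} (a), (c), (d). All the new unknowns are determined by the old ones, so the space of solutions does not change.

\medskip

\noindent\underline{\it The links encoding the equations}. Take a source $i$ for each unknown $f_i$. For each equation take a new target $k$, a new source $p$, and, for the types (b) and (c), one more new source $p'$. We call the sources $p,p'$ \emph{auxiliary}. Let $\Lambda_\mu:=(\mu-1)\xi+\mu\eta$, which vanishes on the line $(\xi,\eta)=(\mu z,(1-\mu)z)$. To each equation we assign two links, listed here together with the corresponding conditions~\eqref{eq:admissible}:
\begin{gather}\label{eq:table}
\begin{array}{lll}
\text{(a)} & (i,j,k,\Lambda_2), & \Omega_k(z)=\Omega_i(2z)+\Omega_j(-z),\\
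 & (l,p,k,\Lambda_2), & \Omega_k(z)=\Omega_l(2z)+\Omega_p(-z),\\[2mm]
\text{(b)} & (l,p,k,\Lambda_2), & \Omega_k(z)=\Omega_l(2z)+\Omega_p(-z),\\
 & (i,p',k,\Lambda_{2c}), & \Omega_k(z)=\Omega_i(2cz)+\Omega_{p'}((1-2c)z),\\[2mm]
\text{(c)} & (i,p,k,\Lambda_2), & \Omega_k(z)=\Omega_i(2z)+\Omega_p(-z),\\
 & (l,p',k,2\xi+2\eta-\xi^m), & \Omega_k(z^m/2)=\Omega_l(z)+\Omega_{p'}(z^m/2-z),\\[2mm]
\text{(d)} & (i,i,k,\xi^2+\xi\eta+\eta^2), & \Omega_k(z)=\Omega_i(-\zeta z)+\Omega_i(-\zeta^2z),\\
 & (l,p,k,\Lambda_{-1}), & \Omega_k(z)=\Omega_l(-z)+\Omega_p(2z).
\end{array}
\end{gather}
Here $\zeta$ is a primitive cube root of unity. All these polynomials $\Gamma_\ell$ are squarefree, so divisibility means vanishing on the curve $\Gamma_\ell=0$. Note that $f(-\zeta z)+f(-\zeta^2z)=((3E_3-1)f)(-z)$ for $f\in\cP$. Suppose that all $\Omega_a$ lie in $\cP$ and that the auxiliary ones vanish. Then~\eqref{eq:table} determines each $\Omega_k$, and says that the polynomials $f_i=\Omega_i$ solve the Mahler system.

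\medskip

\noindent\underline{\it The dispersion laws}. We now construct a solution $\omega^\circ$ of~\eqref{eq:table} with nonzero auxiliary components. Take a parameter $b_i$ for each unknown, and a parameter $b_k$ for each target of the type (b) or (c). For these targets put $\omega^\circ_k:=b_kz^2$. If $f_l$ is the left-hand side of an equation (c), put
$$
\omega^\circ_{p'}:=-b_lz^2,\qquad \omega^\circ_l:=b_lz^2-b_lz^{m+1}+\tfrac{1}{4}(b_k+b_l)z^{2m},
$$
so that the second condition in (c) holds. For every other unknown put $\omega^\circ_i:=b_iz^2$. The first conditions in (a) and (d) now define $\omega^\circ_k$ for these types. Each remaining condition contains its own auxiliary source, evaluated at a nonzero multiple of $z$, and we use it as the definition of the corresponding polynomial.

\medskip

All the polynomials obtained are divisible by $z^2$ and have degrees at most $6$. The coefficient of $z^2$ is $b_i$ for the source of an unknown $f_i$, and for the other components it is as follows:
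$$
\begin{array}{c|c|c|c}
 & k & p & p'\\ \hline
\text{(a)} & 4b_i+b_j & 4b_i+b_j-4b_l & \\
\text{(b)} & b_k & b_k-4b_l & (b_k-4c^2b_i)/(2c-1)^2\\
\text{(c)} & b_k & b_k-4b_i & -b_l\\
\text{(d)} & -b_i & -(b_i+b_l)/4 &
\end{array}
$$
By the assumptions made in the first step, all these linear forms over $\mbQ(\lambda)$ are nonzero and pairwise distinct. We fix rational values of the parameters for which the forms take pairwise distinct values in $\mbQ(\lambda)\setminus\{0,\frac{5}{6},1,3,5\}$. These inequalities remain true after the substitution of any integer $\lambda$ outside a finite set, to which we add $0$. Below we consider only such $\lambda$.

\medskip

\noindent\underline{\it The links controlling the auxiliary sources}. Add a source $0$, an auxiliary source $p_0$, and two targets $k_1,k_2$, with
$$
\omega^\circ_0:=z^2,\qquad\omega^\circ_{p_0}:=5z^2,\qquad\omega^\circ_{k_1}:=z^2,\qquad\omega^\circ_{k_2}:=\tfrac{5}{6}z^2.
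$$
For every auxiliary source $p$, including $p_0$ and those denoted by $p'$ above, add the link $(p,0,k_1,\Gamma_p)$ with
$$
\Gamma_p:=(\xi+\eta)^2-\omega^\circ_p(\xi)-\eta^2=2\xi\big(\eta-\rho_p(\xi)\big),\qquad \rho_p(\xi):=\frac{\omega^\circ_p(\xi)-\xi^2}{2\xi}.
$$
Finally, add the link $(p_0,0,k_2,(5\xi-\eta)^2)$. This completes the diagram. The collection $\omega^\circ$ is admissible, because $\frac{5}{6}(\xi+\eta)^2-5\xi^2-\eta^2=-\frac{1}{6}(5\xi-\eta)^2$.

\medskip

Let $\omega$ be obtained from $\omega^\circ$ by adding $1$ to the laws of the sources and $2$ to the laws of the targets. This does not change the polynomials $G_\ell$, so $\omega\in\Adm$. Two sources, or two targets, are distinguished by their nonzero coefficients of $z^2$, and a source is distinguished from a target by the constant term. So $\omega$ is nondegenerate, and we put $F_\lambda:=X_\omega$. The parameter enters the denominators only through the substitution $z\mapsto z/(1-2\lambda)$ and the division by $\Lambda_{2\lambda}$; the links with target $k_1$ have $G_\ell(\omega)/\Gamma_\ell=1$. Hence the coefficients of $F_\lambda$ lie in $\mbQ[\lambda,(2\lambda-1)^{-1}]$. Part 1 is proved.

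\medskip

\noindent\underline{\it Computation of the space $\Adm$}. Every $\Gamma_\ell$ vanishes at the origin. So the constant terms of an admissible collection form an admissible collection, and it is enough to describe those $\Omega\in\Adm$ whose components lie in $\cP$. Restricting the conditions for the links $(p,0,k_1,\Gamma_p)$ to $\xi=0$ and to $\eta=\rho_p(\xi)$, we get
\begin{gather}\label{eq:auxiliary}
\Omega_{k_1}=\Omega_0,\qquad\Omega_p(\xi)=\Omega_0(\xi+\rho_p(\xi))-\Omega_0(\rho_p(\xi)).
\end{gather}
In particular, $\Omega_{p_0}(\xi)=\Omega_0(3\xi)-\Omega_0(2\xi)$. For the last link, both partial derivatives of $G_\ell(\Omega)$ vanish on the line $\eta=5\xi$, which means that
\begin{gather}\label{eq:double line}
\Omega_{k_2}'(6\xi)=\Omega_{p_0}'(\xi)=\Omega_0'(5\xi).
\end{gather}
Thus $z^n$ can occur in $\Omega_0$ only if $3^n-2^n=5^{n-1}$. The right-hand side is larger for $n\ge 3$, so $\Omega_0=\alpha z^2+\beta z$ with $\alpha,\beta\in\mbC$.

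\medskip

The collection $\iota:=(z,\ldots,z)$ is admissible. Subtracting $\alpha\omega^\circ+\beta\iota$ from $\Omega$, we may assume that $\Omega_0=0$. By~\eqref{eq:auxiliary} and~\eqref{eq:double line}, the polynomials $\Omega_{k_1}$, $\Omega_{k_2}$, and all the auxiliary ones then vanish. By the second step, the admissible collections of this kind are in a linear bijection with $\Sol_\lambda$. We conclude that
$$
\Adm\cong\Adm_0\oplus\mbC\iota\oplus\mbC\omega^\circ\oplus\Sol_\lambda,
$$
where $\Adm_0$ consists of the constant admissible collections. Under the assumption of Part~2, the admissible collections of degree at most $1$ form the subspace $\Adm_0\oplus\mbC\iota$. Since $\omega-\omega^\circ\in\Adm_0$, Theorem~\ref{theorem:symmetries} gives $\nu(F_\lambda)=\dim\Sol_\lambda$.
\end{proof}

\medskip

\section{Counter machines and the number of higher symmetries}

\subsection{Counter machines}

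A \emph{counter machine} has finitely many counters, taking values in $\mbZ_{\ge 0}$, and finitely many states, including an initial state $q_0$ and a final state $q_\infty\ne q_0$. Every state $q\ne q_\infty$ carries one of the following instructions:
\begin{itemize}
\item (\emph{increment}) add $1$ to a given counter and go to a state $q'$;

\smallskip

\item (\emph{test}) if a given counter is positive, subtract $1$ from it and go to $q'$, otherwise go to $q''$;

\smallskip

\item (\emph{idle}) go to $q'$.
\end{itemize}
We use the following standard fact~\cite[Chapter~11]{Min67}. For any computable function $\varphi\colon\mbZ_{\ge 0}^2\to\mbZ_{\ge 0}$, there is a counter machine that, started with the values $(e,j,0,\ldots,0)$, stops with the values $(e,j,\varphi(e,j),0,\ldots,0)$.

\medskip

Let us call a machine \emph{restoring} if, started at $q_0$ with arbitrary values of the counters, it reaches $q_\infty$ with the same values. The next lemma is Minsky's reduction to two counters~\cite{Min61}. We include the proof, because we have to control all initial values.

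\medskip

\begin{lemma}\label{lemma:machine}
Let $\varphi_2,\varphi_3\colon\mbZ_{\ge 0}^2\to\mbZ_{\ge 0}$ be computable. There exist $d\ge 3$ and a restoring machine with two counters and two idle states $s_2,s_3$ with the following property. If the initial values are $(2^e3^ja',0)$, where $a'\ge 1$ is not divisible by any of the first $d$ primes, then the machine visits $s_m$ exactly $\varphi_m(e,j)$ times, $m=2,3$. For all other initial values it visits neither $s_2$ nor $s_3$.
\end{lemma}
\begin{proof}
First we build a restoring machine with $d$ counters $c_1,\ldots,c_d$, where $d$ is large enough. It checks whether $c_3=\ldots=c_d=0$, undoing each successful test by an increment, and stops if this fails. Otherwise it computes $\varphi_2(c_1,c_2)$ in the third counter and then empties that counter, passing through $s_2$ after each subtraction. It does the same for $\varphi_3$ and $s_3$, and stops.

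\medskip

The machine with two counters $a,b$ first checks, in the same way, that $a>0$ and $b=0$, and stops if this fails. Otherwise we write $a=\pi_1^{c_1}\cdots\pi_d^{c_d}a'$, where $\pi_1,\ldots,\pi_d$ are the first $d$ primes and none of them divides $a'$, and we imitate the first machine. To increment $c_r$, move the content of $a$ to $b$, and move it back, adding $\pi_r$ for each unit. To test $c_r$, move the content of $a$ to $b$, keeping its residue modulo $\pi_r$ in the state. If the residue is nonzero, move everything back. If it is zero, move back one unit for every $\pi_r$ units. The idle states are kept as they are. After each imitated step we have $b=0$, and the factor $a'$ is unchanged.
\end{proof}

\medskip

\subsection{Systems with a prescribed number of higher symmetries}

\begin{theorem}\label{theorem:main}
There exist $N$ and a family $F_\lambda$ of $N$-component polynomial systems of degree $2$ and order at most $6$, with coefficients in $\mbQ[\lambda,(2\lambda-1)^{-1}]$, such that for $\lambda=2\cdot 3^e$ and all sufficiently large $e$ the following holds.
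\begin{enumerate}
\item[1.] The linear part of $F_\lambda$ is diagonal, with pairwise distinct dispersion laws of degrees at least $2$. The Lie algebra $\Sym(F_\lambda)$ is commutative, and $\dim\Sym_{\le 1}(F_\lambda)<\infty$.

\smallskip

\item[2.] We have $\nu(F_\lambda)=|W_e|$. In particular, $F_\lambda$ is integrable if and only if $W_e$ is infinite.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{proposition:realization} and Theorem~\ref{theorem:symmetries}, it is enough to find a Mahler system such that, for $\lambda=2\cdot 3^e$, the space $\Sol_\lambda$ has dimension $|W_e|$ and every nonzero solution has a component of degree at least $2$.

\medskip

Fix a computable bijection $j\mapsto(x_j,t_j)$ from $\mbZ_{\ge 0}$ to $\mbZ_{\ge 0}^2$. Let $B$ be the set of pairs $(e,j)$ such that the $e$-th Turing machine stops on the input $x_j$ after exactly $t_j$ steps. The set $B$ is decidable, and $|\{j\,|\,(e,j)\in B\}|=|W_e|$. Consider the machine of Lemma~\ref{lemma:machine} for the functions
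$$
\varphi_2(e,j):=\begin{cases}2^{2^e3^j},&\text{if $(e,j)\in B$},\\0,&\text{otherwise},\end{cases}\qquad\varphi_3(e,j):=e\,\varphi_2(e,j).
$$
Write a positive integer as $n=2^a3^bn'$ with $\gcd(n',6)=1$, and regard $a$ and $b$ as the two counters. The machine then acts on the pairs $(q,n)$. An increment multiplies $n$ by a number $m\in\{2,3\}$, and a test divides $n$ by $m$ if this is possible. Started at $(q_0,n)$, the machine reaches $(q_\infty,n)$. Denote by $V_m(n)$ the number of its visits to $s_m$ on the way.

\medskip

\noindent\underline{\it The Mahler system of a weighted machine}. Assign an integer weight $\chi(q)\ge 2$ to each state $q\ne q_\infty$. We take an unknown $g$, called the \emph{input}, an unknown $f_q$ for each state, and an unknown $h_q$ for each test state. For a test state we impose the equation $M_mh_q=E_mf_q$, which determines $h_q$ from $f_q$. We say that
\begin{itemize}
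\item an increment state $q$ sends $\chi(q)M_mf_q$ to $q'$;

\smallskip

\item a test state $q$ sends $\chi(q)h_q$ to $q'$ and $\chi(q)(1-E_m)f_q$ to $q''$;

\smallskip

\item an idle state $q$ sends $\chi(q)f_q$ to $q'$.
\end{itemize}
For each state $q$, we require $f_q$ to be the sum of everything sent to $q$, plus $g$ if $q=q_0$.

\medskip

We claim that for every $g\in\cP$ this system has a unique solution, and that
\begin{gather}\label{eq:output}
f_{q_\infty}=A_\chi g,\qquad A_\chi z^n:=\Big(\prod\chi(q)\Big)z^n,
\end{gather}
where the product is over all the steps of the run from $(q_0,n)$ to $(q_\infty,n)$. Indeed, regard $f=(f_q)$ as a finite linear combination of the pairs $(q,n)$, and place $g$ at the state $q_0$. The system becomes $f=\mathsf Tf+g$, where $\mathsf T$ maps $(q,n)$ to $\chi(q)$ times the next pair of the run, and maps $(q_\infty,n)$ to zero. Since every run from $q_0$ stops, the sum $\sum_{t\ge 0}\mathsf T^tg$ is finite. It is a solution satisfying~\eqref{eq:output}.

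\medskip

To prove the uniqueness, suppose that $f=\mathsf Tf\ne 0$. Every pair in the finite support of $f$ is then the successor of a pair in this support. So the successor map is a permutation of the support. Going around one of its cycles multiplies a nonzero coefficient of $f$ by a product of weights. This product is at least $2$, a contradiction.

\medskip

\noindent\underline{\it Comparison of two runs}. Let $\chi$ be identically equal to $2$, and let $\chi'$ differ from $\chi$ only by $\chi'(s_2)=4$ and $\chi'(s_3)=6$. Our Mahler system consists of the system above with the weights $\chi'$ and the input $g$, a second copy with the weights $\chi$ and the input $U_\lambda g$, and the equation saying that the two unknowns $f_{q_\infty}$ coincide. By the previous step, a solution is determined by $g$, and the only condition on $g$ is
$$
A_{\chi'}g=A_\chi U_\lambda g.
$$
Both operators are diagonal in the basis $z^n$. Hence $\Sol_\lambda$ has a basis consisting of the solutions with $g=z^n$, where $n\ge 1$ satisfies $2^{V_2(n)}3^{V_3(n)}=\lambda^n$. For $\lambda=2\cdot 3^e$ this means that
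\begin{gather}\label{eq:visits}
V_2(n)=n,\qquad V_3(n)=en.
\end{gather}

\medskip

Suppose that~\eqref{eq:visits} holds. Since $V_2(n)\ne 0$, Lemma~\ref{lemma:machine} shows that $n=2^an'$ with $a=2^{e'}3^ja'$ and $(e',j)\in B$. The first equation in~\eqref{eq:visits} reads $2^{2^{e'}3^j}=2^{2^{e'}3^ja'}n'$, which forces $a'=n'=1$. The second one then gives $e'=e$. Conversely, every $n=2^{2^e3^j}$ with $(e,j)\in B$ satisfies~\eqref{eq:visits}. There are $|W_e|$ such numbers, and all of them are at least $2$.
\end{proof}

\medskip

We recall three facts from computability theory (see~\cite[Chapters~I, II, and~IV]{Soa87}). Every recursively enumerable set equals $W_e$ for infinitely many $e$. The set $\{e\,|\,W_e\ne\emptyset\}$ is $\Sigma^0_1$-complete, and the set $\{e\,|\,|W_e|=\infty\}$ is $\Pi^0_2$-complete. Changing finitely many elements does not affect the completeness, so we obtain the following.

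\medskip

\begin{corollary}\label{corollary:undecidable}
Consider the systems $F_\lambda$ with $\lambda=2\cdot 3^e$.
\begin{enumerate}
\item[1.] Every value in $\mbZ_{\ge 0}\cup\{\infty\}$ is taken by $\nu(F_\lambda)$ for infinitely many $e$. Hence no number of higher symmetries, depending on the number of components and the order, implies integrability.

\smallskip

\item[2.] The problem of deciding whether $F_\lambda$ has a higher symmetry is $\Sigma^0_1$-complete. The problem of deciding whether $F_\lambda$ is integrable is $\Pi^0_2$-complete. In particular, no algorithm lists the integrable members of the family, and no algorithm lists the nonintegrable ones.
\end{enumerate}
\end{corollary}

\medskip

\begin{remark}
None of the polynomials $\Gamma_\ell$ in Proposition~\ref{proposition:realization} vanishes identically on the line $\xi=\eta$; this is why the value $3$ was excluded there. For a generic $s$, replace $\Gamma_\ell(\xi,\eta)$ by $\Gamma_\ell(\xi+s,\eta+s)$, and shift the argument of $\Omega_a$ by $s$ for the sources and by $2s$ for the targets. This preserves the admissibility and makes all $\Gamma_\ell(0,0)$ nonzero. By Section~\ref{subsection:twists}, we then have an infinite hierarchy of commuting flows in $\cA[[\eps]]^N$ for every large $e$. What is undecidable is whether infinitely many linearly independent ones are of finite type.
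\end{remark}

\medskip

\subsection{Hamiltonian systems}

Let us apply the usual cotangent lift. We add fields $y_1,\ldots,y_N$, canonically conjugate to $w^1,\ldots,w^N$. A \emph{local functional} is a differential polynomial in $w^*$ and $y_*$ modulo constants and the image of $\d_x$. For a polynomial flow $S$, put $H_S:=\int\sum_a y_aS^a\,dx$. The Hamiltonian $H_{F_\lambda}$ is cubic, and it defines the system
\begin{gather}\label{eq:Hamiltonian}
\frac{\d w^a}{\d t}=\frac{\delta H_{F_\lambda}}{\delta y_a}=F_\lambda^a,\qquad\frac{\d y_a}{\d t}=-\frac{\delta H_{F_\lambda}}{\delta w^a}.
\end{gather}

\medskip

\begin{corollary}\label{corollary:Hamiltonian}
For $\lambda=2\cdot 3^e$ and all sufficiently large $e$, the conserved local functionals of~\eqref{eq:Hamiltonian} are exactly the functionals $H_S$ with $S\in\Sym(F_\lambda)$. They are in involution, and there are infinitely many linearly independent ones if and only if $W_e$ is infinite.
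\end{corollary}
\begin{proof}
A functional of degree $1$ in $y_*$ equals $H_S$ for a unique $S$, and the derivative of $H_S$ along the Hamiltonian flow of $H_{S'}$ is $H_{[S',S]}$. The flow~\eqref{eq:Hamiltonian} preserves the degree in $y_*$. So, by Theorem~\ref{theorem:main}, it remains to check that a nonzero conserved functional that is homogeneous in $y_*$ has degree $1$ in $y_*$.

\medskip

Its part of the lowest total degree $d\ge 1$ is conserved by the linear part of~\eqref{eq:Hamiltonian}. This linear part has the dispersion laws $\omega_a(z)$ for $w^a$ and $-\omega_a(-z)$ for $y_a$. A functional of degree $d$ is zero if and only if its symbols vanish on the hyperplane $\xi_1+\ldots+\xi_d=0$. Hence, for some $d$ fields occurring together in the functional, the sum of their dispersion laws, evaluated at $\xi_1,\ldots,\xi_d$, vanishes on this hyperplane. For $d\ge 3$ this is impossible, as one sees by eliminating $\xi_d$ and applying $\d_{\xi_1}\d_{\xi_2}$. For $d\le 2$ we evaluate at the origin. Since all $\omega_a(0)$ are positive, we must have $d=2$, with one field $w^a$ and one field $y_b$.
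\end{proof}

\medskip

\section{The case of two components}

In this section we show that two components are enough for the number of higher symmetries to be finite and arbitrarily large. The system is again triangular, but now its two dispersion laws coincide, and the higher symmetries themselves are strictly triangular. Denote $\Wr(f_0,\ldots,f_k):=\det(\d_x^rf_s)_{0\le r,s\le k}$.

\medskip

\begin{theorem}\label{theorem:two components}
Let $k\ge 3$ and $n>k^2+2k$, and let $F$ be the system
$$
\frac{\d v}{\d t}=v_n,\qquad\frac{\d u}{\d t}=u_n+\Wr(v_2,v_3,\ldots,v_{k+1},u).
$$
Then $\Sym(F)$ has the basis
\begin{gather}\label{eq:basis}
F,\quad(v_1,u_1),\quad(1,0),\quad(0,u),\quad(0,v_2),\ \ldots,\ (0,v_{k+1}).
\end{gather}
In particular, $\nu(F)=k$ and $F$ is not integrable.
\end{theorem}

Note that this system is homogeneous, with the positive weight $(n-k^2-2k)/k$ for $v$ and an arbitrary weight for $u$.

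\begin{proof}
The flows~\eqref{eq:basis} are symmetries. For $(0,v_m)$ this holds because a Wronskian with two equal columns vanishes, and for the others it is clear. Write $F=L+Q$, where $Q$ has degree $k+1$, and let $S=S_0+S_1+\ldots$ be a symmetry. By Lemma~\ref{lemma:degree}, it is enough to show that $S_0+S_1$ is a linear combination of the corresponding parts of the flows~\eqref{eq:basis}. We use the equations
\begin{gather}\label{eq:two equations}
[L,S_k]+[Q,S_0]=0,\qquad[L,S_{k+1}]+[Q,S_1]=0.
\end{gather}

\medskip

\noindent\underline{\it The constant part}. Let $S_0=(\alpha,\beta)$. The second component of $[Q,S_0]$ is $\pm\beta\,\Wr(v_3,\ldots,v_{k+2})$, and the symbol of this Wronskian is a nonzero polynomial of degree $k^2+2k$. By~\eqref{eq:multiplier}, the symbols of $[L,S_k]$ are divisible by a polynomial of degree $n$. Therefore $\beta=0$.

\medskip

\noindent\underline{\it The linear part}. Put $\sigma:=\xi_0+\ldots+\xi_k$ and $G_m:=\sigma^m-\xi_0^m-\ldots-\xi_k^m$. For $m\ge 2$ the polynomial $G_m$ is irreducible, by the following known argument (cf.~\cite{SW98}). Its gradient vanishes only where $\xi_r^{m-1}=\sigma^{m-1}$ for all $r$, which is a finite subset of $\mbP^k$. If $G_m$ had two nonconstant factors, then the gradient would vanish on their common zero set, which has dimension at least $k-2\ge 1$.

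\medskip

Let $\Delta$ be the Vandermonde determinant in $\xi_0,\ldots,\xi_k$. Let $\theta$ be the symbol of the Wronskian in $F$, with $\xi_0$ attached to $u$. Up to a nonzero constant,
$$
\theta=\Delta\cdot(\xi_1\cdots\xi_k)^2\prod_{1\le r<s\le k}(\xi_s-\xi_r).
$$
Write $S_1=(a(\d_x)v+b(\d_x)u,\ f(\d_x)v+c(\d_x)u)$. By~\eqref{eq:two equations}, all the symbols of $[Q,S_1]$ are divisible by $G_n$. Consider its first component, and the parts of its second component of degrees $1$ and $0$ in $u$. Up to nonzero constants, their symbols are
$$
b(\sigma)\,\theta,\qquad\Big(c(\sigma)-c(\xi_0)-\sum_{r=1}^ka(\xi_r)\Big)\theta,\qquad\Delta\cdot\det\big(\xi_r^2,\ldots,\xi_r^{k+1},f(\xi_r)\big)_{0\le r\le k}.
$$
The irreducible polynomial $G_n$ does not divide a nonzero product of linear factors. Hence $b=0$, and we can cancel $\theta$ and $\Delta$ in the other two conditions. Since $G_n$ is homogeneous, these conditions hold in each degree separately. Denote by $a_m,c_m,f_m$ the coefficients of $z^m$ in $a,c,f$.

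\medskip

In degree $0$ the second condition gives $a_0=0$. In degree $m\ge 1$ we evaluate it at the point $P=(0,1,0,\ldots,0)$, where $G_n$ vanishes, and get $a_m=c_m$. Then $G_n$ divides $c_mG_m$, so $c_m=0$ unless $m=1$ or $m=n$.

\medskip

The third condition says that $G_n$ divides $f_m\det(\xi_r^2,\ldots,\xi_r^{k+1},\xi_r^m)$. For $m=0,1$ this determinant is nonzero and has degree less than $n$, so $f_m=0$. For $m\ge k+2$ it equals $\pm(\xi_0\cdots\xi_k)^2\Delta\,h_{m-k-2}$, where $h_{m-k-2}$ is the complete homogeneous symmetric polynomial. Since $h_{m-k-2}(P)=1$, the polynomial $G_n$ does not divide it, and again $f_m=0$. Thus
$$
S_0+S_1=c_n(v_n,u_n)+c_1(v_1,u_1)+\alpha(1,0)+c_0(0,u)+\sum_{m=2}^{k+1}f_m(0,v_m),
$$
as required.
\end{proof}

\end{document}
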